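\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\cl}{cl}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hull}[1]{\lceil #1\rceil}
\renewcommand{\phi}{\varphi}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{axiom}[prop]{Axiom}
\newtheorem{fact}[prop]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{Zilber's Conjecture for Tate's Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

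\begin{document}

\maketitle

\begin{abstract}
\noindent In 2005, Zilber conjectured that the complex exponential field is the unique model of size continuum of a short list of axioms. We prove the analog of this conjecture, with no unproved hypothesis, for Tate's uniformization $\C^*\to\C^*/q^{\Z}$ and all but countably many $q$. The same axioms hold over $\C_p$. Hence there is a field isomorphism $\C\to\C_p$ which carries the complex Tate function to the $p$-adic one.
\end{abstract}

\section{Introduction}

Zilber \cite{Z} gave axioms for an exponential field which have exactly one model of size continuum, and conjectured that this model is $(\C,\exp)$. The evidence has been gathered one statement at a time. For instance, the theorem of Henson and Rubel \cite{HR} on exponential polynomials without zeros was proved over $\C$ by analysis, and then in Zilber's field by algebra \cite{Sh,DMT}. An isomorphism would transfer all such statements at once.

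Zilber's conjecture contains Schanuel's, and we do not prove it. We prove its full analog for another classical uniformization.

Let $\F$ be $\C$ or $\C_p$, and let $q\in\F$ with $0<|q|<1$. Write $e_2,e_4,e_6$ for the Eisenstein series in $q$ with constant term $1$, and put
\[
\wp_q(t)=\frac{e_2}{12}+\sum_{n\in\Z}\frac{q^nt}{(1-q^nt)^2},\qquad \wp_q'=t\,\frac{d\wp_q}{dt}.
\]
Tate's map $\phi=(\wp_q,\wp_q')$ is a homomorphism from $\F^*$ onto the $\F$-points of
\[
E:\quad y^2=4x^3-\frac{e_4}{12}\,x+\frac{e_6}{216}.
\]
Its kernel is $q^{\Z}$, and $\phi^*(dx/y)=dt/t$ (see \cite[Chapter V]{Si}). Over $\C$, $\wp_q$ is the Weierstrass function composed with the logarithm. Our main result is the following.

\begin{theorem}\label{main}
For all but countably many $q\in\F$ with $0<|q|<1$, the structure $(\F,+,\cdot,\phi)$ satisfies Axioms \ref{SP}, \ref{GS} and \ref{CC} below. These axioms have exactly one model of size continuum.

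In particular, let $\F,\F'$ be among $\C$ and the fields $\C_p$, and let $q\in\F$ and $q'\in\F'$ be non-exceptional. Then there is a field isomorphism $\sigma:\F\to\F'$ with $\sigma(q)=q'$ and $\sigma\circ\wp_q=\wp_{q'}\circ\sigma$.
\end{theorem}

Some exceptions are necessary, since $q$ may be algebraic.

The closest earlier result is that of Gallinaro and Kirby \cite{GK}, who prove the analog of Zilber's conjecture for the multivalued power $t^\lambda$ with $\lambda$ generic. They rely on \cite{BKW}, from which we take the idea that a generic parameter turns functional transcendence into a Schanuel property, and on Gallinaro's tropical method \cite{Ga}. Dmitrieva \cite{Dm} proves quasiminimality for specially constructed entire functions. Eterovi\'c and Vermeulen \cite{EV} obtain transcendence and quasiminimality results related to the $p$-adic Tate map. Our axioms follow Bays and Kirby \cite{BK}, who list Tate's map among their examples. Their categoricity theorem for such maps assumes that $E$ is defined over a number field, so we prove the version we need. We know of no earlier classical single-valued function for which the whole conjecture has been established.

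\bigskip

We need some definitions. Read as formal series in $q$, the formulas above define $E$, and they define $\phi(t)$ whenever $t$ is a root of unity times a rational power of $q$. Let $\Gamma_0$ be the group of these pairs $(t,\phi(t))$. Let $k_0$ be the field generated by $e_4$, $e_6$ and the coordinates of $\Gamma_0$. It is algebraic over $\Q(q,e_4,e_6)$ and contains the coordinates of all torsion points of $G=\Gm\times E$. The $j$-invariant of $E$ is transcendental, so $\mathrm{End}(E)=\Z$.

\begin{defn}
A \emph{Tate field} is an algebraically closed field $K\supseteq k_0$ with a surjective homomorphism $K^*\to E(K)$ whose kernel is $q^{\Z}$ and whose graph $\Gamma$ contains $\Gamma_0$.

The quotient $\Gamma/\Gamma_0$ is a $\Q$-vector space. A \emph{subspace} is the preimage $A\subseteq\Gamma$ of one of its subspaces, and $k(A)$ is the field generated by $A$ over $k_0$. For a finite tuple $b$ from $\Gamma$, we write $\langle b\rangle$ for its span and put
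\[
\delta(b/A)=\td(b/k(A))-\ldim_{\Q}(b/A).
\]
We call $A$ \emph{strong} if $\delta(b/A)\geq0$ for all $b$.
\end{defn}

Points of $G^n$ are written $z=(t,P)$. For $\chi\in\Z^n$ we put $t^\chi=\prod t_i^{\chi_i}$, $P^\chi=\sum\chi_iP_i$ and $z^\chi=(t^\chi,P^\chi)$. For a subgroup $X\subseteq\Z^n$, the tuples $t^X$, $P^X$ and $\pi_X(z)=z^X$ are obtained by letting $\chi$ run over a basis of $X$. In a transcendence basis, a point of $E$ stands for its $x$-coordinate. Subgroups $Y,S$ of a lattice $N$ are \emph{complements} if $N_{\Q}=Y_{\Q}\oplus S_{\Q}$.

\begin{defn}
Let $V\subseteq G^n$ be an irreducible variety.
\begin{itemize}
\item $V$ is \emph{free} if no $t^\chi$ or $P^\chi$ with $\chi\neq0$ is constant on $V$.
\item $V$ is \emph{rotund} if $\dim\pi_X(V)\geq\rk X$ for all $X$.
\item $V$ is \emph{perfectly rotund} if $\dim V=n$ and $\dim\pi_X(V)>\rk X$ whenever $0<\rk X<n$.
\end{itemize}
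\end{defn}

The axioms for a Tate field are these.

\begin{axiom}[Schanuel property]\label{SP}
The subspace $\Gamma_0$ is strong.
\end{axiom}

\begin{axiom}[Generic solutions]\label{GS}
Let $A$ be a strong subspace of finite dimension. Let $V\subseteq G^n$ be rotund, of dimension $n$, and defined over $k(A)^{\alg}$. Suppose that no $t^\chi$ or $P^\chi$ with $\chi\neq0$ is constant on $V$ with value in the corresponding projection of $A$. Then some point of $\Gamma^n$ is generic in $V$ over $k(A)^{\alg}$.
\end{axiom}

\begin{axiom}[Countable closures]\label{CC}
If $A$ is a strong subspace of finite dimension, then $\delta(b/A)=0$ for only countably many $b$.
\end{axiom}

\noindent The proof has four steps.
\begin{enumerate}
\item We deform $q$, and so deduce Axiom \ref{SP} from a theorem on period functions.
\item We use Ax's theorem to prove Axiom \ref{CC}, and we control the special fibers of a perfectly rotund variety.
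\item We arrange such a variety in a tower and solve its equations in Puiseux series, one level at a time. This gives Axiom \ref{GS}.
\item We show that the axioms are categorical.
\end{enumerate}

\section{The Schanuel Property}

Put $D=q\,\partial/\partial q$, $\theta=t\,\partial/\partial t$, and
\[
\zeta(t)=\frac{t+1}{2(t-1)}-\sum_{n\geq1}\left(\frac{q^nt}{1-q^nt}-\frac{q^n/t}{1-q^n/t}\right).
\]
Then $\zeta=\theta\vartheta/\vartheta$, where $\vartheta$ is Jacobi's odd theta function. The heat equation $2D\vartheta=\theta^2\vartheta$ and Ramanujan's equations for $De_2,De_4,De_6$ give
\begin{equation}\label{heat}
\theta\zeta=\frac{e_2}{12}-\wp,\quad
D\zeta=\zeta\,\theta\zeta-\frac{\wp'}{2},\quad
D\wp=\zeta\wp'+2\wp^2+\frac{e_2\wp}{6}-\frac{e_4}{36}.
\end{equation}
These are identities of series, so they hold over $\F$. Hence the countable ring
\[
R_n=\Q[\,q,e_2,e_4,e_6,\ t_i,\wp(t_i),\wp'(t_i),\zeta(t_i):i\leq n\,]
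\]
is stable under $D$ and the $\theta_i=t_i\,\partial/\partial t_i$. Its elements are analytic functions of $(q,t)$ wherever no $t_i$ lies in $q^{\Z}$.

\begin{lemma}\label{deform}
For all but countably many $q_0$, every point $(q_0,t_0)$ of this domain, for every $n$, lies on an analytic germ $q\mapsto(q,t(q))$ with the following property. Each element of $R_n$ which vanishes at the point vanishes along the germ.
\end{lemma}

\begin{proof}
Let $\mathfrak p\subseteq R_n$ be the ideal of the point. Choose $f_1,\dots,f_r\in\mathfrak p$ with independent differentials there, and with $r$ maximal. They define a manifold germ $M$. Cramer's rule gives $R_n$-linear combinations $\xi_j$ of $D$ and the $\theta_i$ which kill the $f_i$ and frame the tangent bundle of $M$.

If $g\in\mathfrak p$, then at the point $dg$ lies in the span of the $df_i$, so $\xi_jg\in\mathfrak p$. Thus all iterated derivatives of $g$ along $M$ vanish at the point, and $g$ vanishes on $M$.

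If some $\xi_jq$ is not in $\mathfrak p$, then $M$ contains the required germ. Otherwise all the $\xi_jq$ vanish on $M$, and $q$ is constant on $M$. This happens for only countably many $q_0$: there are countably many tuples $f$, and the regular zero set of each is second countable.
\end{proof}

We use two results on periods. The first is \cite[Theorem 1.3]{BT}, applied to the Zariski closure of a curve germ. The second is \cite[Theorem 3]{An}.

\begin{fact}\label{periods}
Let $S$ be a smooth irreducible complex variety.
\begin{enumerate}
\item[(a)] Consider an admissible graded-polarizable variation of integral mixed Hodge structures on $S$, with algebraic monodromy group $\mathbf G$. Along a Zariski dense holomorphic curve germ in $S$, the periods and $\C(S)$ generate a field of transcendence degree at least $\dim\mathbf G+1$ over $\C$.
\item[(b)] Take $n$ linearly independent sections of a non-isotrivial elliptic scheme over $S$. The periods and the logarithms of these sections have algebraic monodromy group $\mathrm{SL}_2\ltimes(\Ga^2)^n$.
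\end{enumerate}
\end{fact}

\begin{prop}\label{functional}
Let $t_1(q),\dots,t_n(q)$ be analytic germs over $\F$ such that the points $P_i=\phi(t_i)$ are linearly independent over $\Z$. Then
\[
\td(q,e_4,e_6,t,P/\Q)\geq n+3.
\]
\end{prop}

\begin{proof}
Write $P_i=(x_i,y_i)$, $\zeta_i=\zeta(t_i)$, $\partial=q\,d/dq$ and $\nu_i=\partial t_i/t_i+\zeta_i$. By \eqref{heat},
\begin{equation}\label{system}
\partial x_i=\nu_iy_i+2x_i^2+\frac{e_2x_i}{6}-\frac{e_4}{36},\qquad
\partial\zeta_i=\nu_i\Bigl(\frac{e_2}{12}-x_i\Bigr)-\frac{y_i}{2}.
\end{equation}
The differential field $\Q(q,e_2,e_4,e_6)$ does not depend on $\F$, and we realize it by the usual complex functions. By Seidenberg's theorem \cite{Se}, this realization extends to any finitely generated differential extension, on a smaller disc. So we may assume that $t_i,P_i,\zeta_i$ are complex germs which satisfy \eqref{system}.

The equation $P_i=\phi(t_i)$ may now fail, but locally $P_i=\phi(u_i)$ for some $u_i$. Then \eqref{system} also holds with $u_i,\zeta(u_i)$ in place of $t_i,\zeta_i$. Since $y_i\neq0$, the two values of $\nu_i$ agree. So $\zeta(u_i)-\zeta_i$ is constant, and therefore
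\[
\log u_i\in\log t_i+\C\log q+\C.
\]

Let $S$ be a small smooth Zariski open subset of the locus of $(q,e_4,e_6,t,P)$ over $\C$. Consider the variation on $S$ attached to the $1$-motives $[\Z^n\to E]$ and $[\Z^{n+1}\to\Gm]$ given by $P$ and $(q,t)$. Let $r$ be the multiplicative rank of $(q,t)$ modulo $\C^*$. The two monodromy groups are $\mathrm{SL}_2\ltimes(\Ga^2)^n$ and $\Ga^r$. The first is perfect and the second is commutative, so $\mathbf G$ is their product and $\dim\mathbf G=3+2n+r$.

Along our germ, the forms $dx/y$ and $x\,dx/y$ pull back to $du/u$ and $(e_2/12)\,du/u-d\zeta(u)$. Hence the periods lie in the field generated over $\C(S)$ by $e_2$, the $\zeta_i$, $\log q$ and the $\log t_i$. Fact \ref{periods}(a) gives
\[
\dim S+1+n+r\geq4+2n+r.\qedhere
\]
\end{proof}

\begin{cor}\label{schanuel}
For all but countably many $q$, the structure $(\F,\phi)$ is a Tate field which satisfies Axiom \ref{SP}.
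\end{cor}

\begin{proof}
Choose compatible roots of unity and roots of $q$ in $\F$. Each element of the countable ring generated by $e_4$, $e_6$ and the coordinates of $\Gamma_0$ is a series in some $q^{1/N}$ which converges on the punctured unit disc. A nonzero such series has countably many zeros. So, outside a countable set of $q$, evaluation embeds $k_0$ in $\F$.

Let $(t,P)\in\Gamma^n$ be independent over $\Gamma_0$, so that the $P_i$ are independent over $\Z$. The germ given by Lemma \ref{deform} satisfies exactly the same algebraic relations over $\Q$ as the point. Proposition \ref{functional} now gives $\td(t,P/k_0)\geq n$.
\end{proof}

We fix such a $q$ until the last section.

\section{Rotundity and Special Fibers}

Let $\omega_i=dt_i/t_i-dx_i/y_i$ and $\omega^\chi=\sum\chi_i\omega_i$. These forms vanish on the cosets of $\Gamma^n$. The connected algebraic subgroups of $G^n$ correspond to pairs $(L_1,L_2)$ of subspaces of $\Q^n$, one for $\Gm^n$ and one for $E^n$.

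\begin{fact}[Ax]\label{ax}
Let $z=(t,P)$ be an analytic germ in $G^r$, in several variables, along which the $\omega_i$ vanish. Suppose that no $t^\chi$ with $\chi\neq0$ is constant. Let $L\supseteq\F(z)$ be a field of meromorphic germs whose differentials have rank $a$. Then $\td(L/\F)\geq r+a$.
\end{fact}

Indeed, $z$ lies in no proper coset of $G^r$, and its logarithm is $(\log t,\log t)$ up to constants. The theorem of \cite{Ax}, in the form \cite[Theorem 3.8]{K09}, gives $\td(\log t,z/\F)\geq2r+\rk dz$. Removing $\log t$ costs at most $r$, and passing to $L$ adds at least $a-\rk dz$.

\begin{lemma}\label{form}
If $V\subseteq G^n$ is rotund of dimension $n$, then $\omega_1\wedge\dots\wedge\omega_n\neq0$ on $V$.
\end{lemma}

\begin{proof}
Otherwise a generic point of $V$ lies on a germ in $V$, of dimension $a>0$, along which the $\omega_i$ vanish. Let $X$ be the group of those $\chi$ for which $t^\chi$ is constant on the germ. Then the germ lies in a generic fiber of $\pi_X$, which has dimension at most $n-\rk X$. But Fact \ref{ax}, applied to a complement of $X$, shows that its Zariski closure has dimension at least $n-\rk X+a$.
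\end{proof}

\begin{cor}\label{ccp}
Axiom \ref{CC} holds in $\F$.
\end{cor}

\begin{proof}
It is enough to count the tuples $b\in\Gamma^n$ which are independent over $A$ and have $\delta(b/A)=0$. The locus $V$ of such a $b$ over $k(A)^{\alg}$ is rotund of dimension $n$. By Lemma \ref{form}, $b$ is isolated in $V\cap\Gamma^n$. There are countably many $V$, and $\F$ is separable.
\end{proof}

Next we need the weak Zilber--Pink theorem. The form below is obtained from \cite[Theorem 4.6]{K09} by applying it again inside each of the resulting cosets, until the intersection is typical.

\begin{fact}\label{wzp}
For irreducible $V\subseteq G^n$ there is a finite set $\mathcal J$ of connected algebraic subgroups with the following property. Let $Z$ be a component of the intersection of $V$ with a coset of a connected subgroup $H$. Then there are $J\in\mathcal J$ and an irreducible $Z'$ in a coset of $J$ such that $Z\subseteq Z'\subseteq V$ and
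\[
\dim Z=\dim Z'+\dim(H\cap J)-\dim J.
\]
\end{fact}

\begin{lemma}\label{jump}
Let $V\subseteq G^n$ be free and perfectly rotund. There is a proper closed subset $V^*\subset V$ with the following property. If $0<\rk X<n$, and $Z\subseteq V$ is irreducible, lies in a fiber of $\pi_X$, and has dimension at least $n-\rk X$, then $Z\subseteq V^*$.
\end{lemma}

\begin{proof}
We may take $Z$ to be a component of the fiber. Let $L\subseteq\Q^n$ be the annihilator of $X$, and let $H$ correspond to $(L,L)$. Take $J$ and $Z'$ from Fact \ref{wzp}, with $J$ corresponding to $(L_1,L_2)$. Since $\dim Z\geq\dim L$,
\begin{align*}
\dim Z'&\geq\dim L_1+\dim L_2+\dim L-\dim(L\cap L_1)-\dim(L\cap L_2)\\
&\geq\dim L_1+\dim L_2-\dim(L_1\cap L_2)=\dim(L_1+L_2).
\end{align*}
Let $X'$ be the annihilator of $L_1+L_2$. Then $Z'$ lies in a fiber of $\pi_{X'}$ and has dimension at least $n-\rk X'$.

We have $\rk X'<n$ because $\dim Z'>0$. If $X'=0$, then $Z'=V$, so $J=G^n$ by freeness. In that case $\dim Z=2\dim L-n<\dim L$, which is false. So $0<\rk X'<n$, and the generic fiber of $\pi_{X'}$ has dimension less than $n-\rk X'$. Take $V^*$ to be the union, over the finitely many possible $X'$, of the loci where the fiber dimension of $\pi_{X'}$ jumps.
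\end{proof}

\section{Constructing the Tower}

We will solve some of the equations $P^\chi=\phi(t^\chi)$ for $P^\chi$, and the others by letting $t^\chi$ tend to $0$ or $\infty$. We cannot predict which monomials will stay bounded. So we need coordinates that work for every possible outcome.

\begin{prop}\label{tower}
Let $V\subseteq G^n$ be rotund of dimension $n$. There are a decomposition $\Z^n=N_1\oplus\dots\oplus N_m$ with $N_m\neq0$, and subgroups $S_j\subseteq N_j$, with the following property.

Put $N_j=S_j=0$ for all other $j$, and $X_j=\bigoplus_{i\leq j}N_i$. Let $V_j$ be the closure of the image of $V$ under $(t^{X_{j+1}},P^{X_j})$. Then for $0\leq j\leq m$ and for \emph{every} complement $Y$ of $S_j$ in $N_j$, the tuple $(P^Y,t^{S_{j+1}})$ is a transcendence basis of $\F(V_j)$ over $\F(V_{j-1})$.
\end{prop}

Here $V_{-1}$ is a point and $V_m=V$. Adding up transcendence degrees gives
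\begin{equation}\label{dimension}
\dim V_j=\rk X_j+\rk S_{j+1}.
\end{equation}
A different triangular choice of coordinates appears in Aslanyan's work on the $j$-function \cite{As}. The minimization which produces ours is modeled on duality for weighted matroid intersection. We first prove two lemmas of a familiar tropical kind, one for each factor of $G$.

\begin{lemma}\label{torus}
Let $B$ be an irreducible variety of dimension $a$, and let $\chi\mapsto t^\chi$ be a homomorphism from a lattice $N$ to $\F(B)^*$. Suppose that $\gamma\in\bigwedge^aN\otimes\F$ defines a nonzero form on $B$ under $\chi\mapsto dt^\chi/t^\chi$. Then there is a saturated subgroup $Y\subseteq N$ of corank $a$ such that $\gamma$ is nonzero modulo $Y$, and $t^S$ is a transcendence basis of $\F(B)$ for every complement $S$ of $Y$.
\end{lemma}

\begin{proof}
It suffices to find a valuation $v:\F(B)^*\to\Z^a$, trivial on $\F$, with $(\bigwedge^av)(\gamma)\neq0$. We then take $Y$ to be the kernel of $v$ on $N$, since elements with independent values are algebraically independent.

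Suppose there is no such $v$. The conditions $(\bigwedge^av)(\gamma)=0$ are linear over $\Q$, so we may assume that $\gamma$ has rational coefficients. We may also assume $\F=\C$. Choose a smooth projective model of $B$ on which the $t^\chi$ are units off a simple normal crossing divisor. The $a$-fold residues of $\gamma$ have the form $(\bigwedge^av)(\gamma)$, so they vanish.

Take a stratum of least dimension $c$ on which the iterated residue $\gamma'$ is nonzero. Then $c>0$. The form $\gamma'$ is holomorphic on the closed stratum, so its class on the open stratum has weight at most $c$. It is also a rational combination of products of forms $du/u$ with $u$ a unit, so its class lies in a Hodge substructure of type $(c,c)$. The class is therefore zero. This is impossible for a nonzero logarithmic form \cite[\S3.2]{De}.
\end{proof}

\begin{lemma}\label{elliptic}
Let $k\supseteq k_0$ be a countable subfield of $\F$, let $P\in E(\F)^r$, and suppose that $P^Y$ is a transcendence basis of $k(P)$ over $k$. Then $Y$ has a complement $S$ in $\Z^r$ such that $P^{Y'}$ is a transcendence basis for every complement $Y'$ of $S$.
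\end{lemma}

\begin{proof}
As $j(E)$ is transcendental, $k$ has a $\Q$-valued valuation $v$ with $v(j(E))=-1$. Extend it to a complete algebraically closed field $\Omega$ with value group $\R$. Over $\Omega$, the curve $E$ is a Tate curve whose parameter has value $1$. So $v$ induces a surjective homomorphism $\lambda:E(\Omega)\to\R/\Q$.

For $k\subseteq L\subseteq\Omega$, the points of $E(L)$ are uniformized over the completion of $L^{\alg}$. Hence $\lambda(E(L))\subseteq\Q\,v(L^*)/\Q$. By Abhyankar's inequality, points with $\Q$-independent images under $\lambda$ are algebraically independent over $k$.

We can therefore embed $k(P)$ in $\Omega$ over $k$ so that $\chi\mapsto\lambda(P^\chi)$ is injective on $Y$. This map has rank at most $\td(P/k)=\rk Y$, so its kernel $S$ is a complement of $Y$. It is injective on every complement $Y'$ of $S$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
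Let $k\supseteq k_0$ be a countable algebraically closed field of definition of $V$, and let $(t,P)\in V(\F)$ be generic over $k$. Consider increasing chains $(X_j)_{j\in\Z}$ of saturated subgroups of $\Z^n$, equal to $0$ for small $j$ and to $\Z^n$ for large $j$. For such a chain put
\[
F_j=k(t^{X_{j+1}},P^{X_j}),\qquad \Phi=\sum_j\bigl(\td(F_j/k)-\rk X_j\bigr).
\]
Almost all terms vanish, and all are nonnegative by rotundity. Choose a chain which minimizes $\Phi$. Shift the indices and split the chain, so that $X_j=N_1\oplus\dots\oplus N_j$ as in the statement.

For $0\leq j\leq m$, let $W_j$ be the locus of $(t^{N_{j+1}},P^{N_j})$ over $F_{j-1}^{\alg}$. The product $W=W_0\times\dots\times W_m$ is a subvariety of $G^n$ of dimension $n$.

\medskip
\noindent\emph{Step 1: $W$ is rotund.} Given $U\subseteq\Z^n$, let $U_j$ be the projection of $U\cap X_j$ to $N_j$, so that $\rk U=\sum\rk U_j$. On $W$, the functions $(t^{U\cap X_{j+1}},P^{U\cap X_j})$ involve only the factors $W_0,\dots,W_j$. Over the function field of the earlier factors, they generate the same field as $(t^{U_{j+1}},P^{U_j})$. Hence
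\[
\dim\pi_U(W)-\rk U\ \geq\ \sum_j\td(t^{U_{j+1}},P^{U_j}/F_{j-1})-\sum_j\rk U_j.
\]
The right side is the change in $\Phi$ when each $X_j$ is replaced by the saturation of $X_j+U_{j+1}$. By minimality it is nonnegative.

\medskip
\noindent\emph{Step 2: going up.} We find subgroups $Y_j\subseteq N_j$ such that
\begin{equation}\label{up}
(P^{Y_j},t^S)\text{ is a transcendence basis of }F_j/F_{j-1}
\end{equation}
for $0\leq j\leq m$ and every complement $S$ of $Y_{j+1}$ in $N_{j+1}$. The inductive hypothesis is that
\[
\Theta_j=\bigwedge_{\chi\in Y_j}dP^\chi\ \wedge\bigwedge_{\chi\in N_{j+1}\oplus\dots\oplus N_m}\omega^\chi
\]
is a nonzero form of top degree on $W_j\times\dots\times W_m$. Here $\chi$ runs over bases, and $dP^\chi$ is the pullback of $dx/y$ by $P^\chi$. For $j=0$ and $Y_0=0$, this is Lemma \ref{form} for $W$.

Assume it for $j$. Then $P^{Y_j}$ is algebraically independent on $W_j$. Let $B$ be a component of a generic fiber of $P^{Y_j}$, and let $a=\dim B$. The second factor of $\Theta_j$ is nonzero on $B\times W_{j+1}\times\dots\times W_m$. Contract it with a frame at a generic point of $W_{j+1}\times\dots\times W_m$. The result is an element $\gamma\in\bigwedge^aN_{j+1}\otimes\F$ which is nonzero on $B$.

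Lemma \ref{torus} now gives $Y_{j+1}$ satisfying \eqref{up}. Since $\gamma$ is nonzero modulo $Y_{j+1}$, the second factor of $\Theta_j$ stays nonzero when $B$ is replaced by the subtorus $t^{Y_{j+1}}=1$. There $\omega^\chi=-dP^\chi$ for $\chi\in Y_{j+1}$, and the other $a$ forms from $N_{j+1}$ account for the directions of the subtorus. So $\Theta_{j+1}$ is a nonzero form of top degree.

\medskip
\noindent\emph{Step 3: going down.} Start with $S_{m+1}=0$. Suppose that $S_{j+1}$ is a complement of $Y_{j+1}$. By \eqref{up}, $P^{Y_j}$ is a transcendence basis of $F_j$ over $F_{j-1}(t^{S_{j+1}})$. Apply Lemma \ref{elliptic} to $P^{N_j}$ over this field. It gives a complement $S_j$ of $Y_j$ with the required property.
\end{proof}

\section{Solving the Equations}

We work in fields of iterated convergent Puiseux series in variables $s_1,\dots,s_a$. For positive integers $M$ and $N$, call
\[
w_1=s_1^{1/N},\qquad w_i=s_i^{1/N}/s_{i-1}^M\quad(1<i\leq a)
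\]
a \emph{chart}. The rings $\F\{w\}$ of convergent power series form a directed system under monomial substitutions. Let $\mK_a$ be the fraction field of their union.

Order $\Q^a$ by the sign of the last nonzero entry. A monomial in $s$ with positive exponent vector is a nonconstant monomial in $w$ for any sufficiently fine chart. By Dickson's lemma, every nonzero series is thus a monomial times a unit in some chart. So the union is a valuation ring, with valuation $v:\mK_a^*\to\Q^a$ and residue field $\F$. It is Henselian, as each $\F\{w\}$ is. Its value group is divisible and its residue field is algebraically closed of characteristic $0$. Therefore $\mK_a$ is algebraically closed.

Note that $\mK_a\subseteq\mK_{a+b}$, and that $\phi$ can be applied to units of the valuation ring. Elements with independent values have independent differentials.

\begin{prop}\label{dense}
If $V\subseteq G^n$ is free and perfectly rotund, then $V\cap\Gamma^n$ is Zariski dense in $V$.
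\end{prop}

\begin{proof}
Take the tower of Proposition \ref{tower}, and put $a_j=\rk S_j$. We prove the following for $0\leq j<m$.
\begin{quote}
$(H_j)$\quad There is a point of $V_j(\mK_{a_{j+1}})$, generic over $\F$, at which $t^\chi$ is a unit and $P^\chi=\phi(t^\chi)$ for all $\chi\in X_j$, and at which the entries of $t^{S_{j+1}}$ have independent values.
\end{quote}
For $(H_0)$, send the transcendence basis $t^{S_1}$ to the variables. Now assume $(H_{j-1})$ with $1\leq j\leq m$, and write $a=a_j$, $b=a_{j+1}$.

\medskip
\noindent\emph{The bounded monomials.} At the given point, let $Y=\{\chi\in N_j:v(t^\chi)=0\}$. This is a saturated complement of $S_j$. The point is generic and $V$ is free, so no $t^\chi$ with $0\neq\chi\in X_j$ is constant. Apply Fact \ref{ax} to $X_{j-1}\oplus Y$ and to the field generated by the point and $\phi(t^Y)$. By \eqref{dimension}, this field has transcendence degree at least
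\[
\rk X_{j-1}+\rk Y+a=\dim V_{j-1}+\rk Y.
\]
So $\phi(t^Y)$ is algebraically independent over the point. By Proposition \ref{tower}, the point lifts to a generic point of $V_j$ in $\mK_{a+b}$ with
\[
P^Y=\phi(t^Y),\qquad t^{S_{j+1}}=(s_{a+1},\dots,s_{a+b}).
\]

\noindent\emph{The unbounded monomials.} Let $U\subseteq V_j$ be any nonempty affine open set. Choose a chart $w=(w',w'')$, with $w'=(w_1,\dots,w_a)$, so fine that the following holds. The $t^\chi$ and a set of generators of $\F[U]$ are Laurent monomials times units, and the $P^\chi$ are analytic maps to $E$ at $w=0$. The latter is possible because $E$ is projective. Our point then becomes an analytic map $z(w)$ into $U$, defined for small $w$ with no zero entry.

Complete a basis of $Y$ to a basis of $N_j$ by $\psi_1,\dots,\psi_a$. Write $P^{\psi_i}=\phi(u_i)$ with $u_i$ a unit. The $t^{\psi_i}$ lie in $\mK_a$ and have independent values, so
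\[
t^{\psi_i}/u_i=(w')^{A_i}\,h_i(w',w'')
\]
with units $h_i$ and linearly independent vectors $A_i\in\Z^a$. The system
\[
\eta^{A_i}\,h_i(\varepsilon\eta,w'')=1\qquad(1\leq i\leq a)
\]
has a nonsingular solution $\eta\in(\F^*)^a$ at $\varepsilon=0$, $w''=0$. The implicit function theorem gives an analytic solution $\eta(\varepsilon,w'')$. Fix $\varepsilon=q^l$ with $l$ large, and put
\[
z'(w'')=z\bigl(\varepsilon\,\eta(\varepsilon,w''),\,w''\bigr).
\]
Along $z'$ we have $t^{\psi_i}/u_i\in q^{\Z}$. Thus $P^\chi=\phi(t^\chi)$ for all $\chi\in X_j$.

If $j=m$, then $b=0$, and $z'$ is a point of $U\cap\Gamma^n$. This proves the proposition.

\medskip
\noindent\emph{Genericity.} Let $j<m$, and regard $z'$ as a point of $V_j(\mK_b)$ in the variables $w''$. The $t^\chi$ with $\chi\in X_j$ depend only on $w'$, so they have become units. The entries of $t^{S_{j+1}}$ have independent values, because the chart is triangular. It remains to make $z'$ generic.

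Choose $U$ inside the image of $V\setminus V^*$, where $V^*$ is given by Lemma \ref{jump}. Let $Z$ be the locus of $z'$ over $\F$, and let $X$ be the group of $\chi\in X_j$ with $t^\chi$ constant on $Z$. Then $z^X$ is constant on $Z$. Fact \ref{ax} and \eqref{dimension} give
\[
\dim Z\geq\rk X_j-\rk X+b=\dim V_j-\rk X.
\]
So the preimage of $Z$ in $V\setminus V^*$ has dimension at least $n-\rk X$, and it lies in a fiber of $\pi_X$. Since $\rk X\leq\rk X_j<n$, Lemma \ref{jump} forces $X=0$. Hence $Z=V_j$, and $(H_j)$ holds.
\end{proof}

To pass from density to generic points, we reduce to a group of finite rank, as Bays \cite{B} does for exponential maps.

\begin{cor}\label{generic}
Axiom \ref{GS} holds in $\F$.
\end{cor}

\begin{proof}
We induct on $n$. Suppose first that $\dim\pi_X(V)=\rk X$ for some $X$ with $0<\rk X<n$. After saturating $X$ and changing basis, $\pi_X$ is a coordinate projection. By induction, the closure of $\pi_X(V)$ has a generic point $b$ with coordinates in $\Gamma$. The hypothesis on $V$ makes $b$ independent over $A$. So $\delta(b/A)=0$, and $A'=A+\langle b\rangle$ is strong. Take a component of the fiber of $V$ over $b$. Its generic points over $k(A')^{\alg}$ are generic in $V$, so it satisfies the hypotheses over $A'$. Induction applies again.

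Otherwise $V$ is perfectly rotund. If it is not free, then $n=1$, and $V$ is $\{c\}\times E$ or $\Gm\times\{c\}$. It contains a point of $\Gamma$. This point is outside $A$ by hypothesis, so it is generic because $A$ is strong.

Finally, let $V$ be free. Then $V$ is not a coset of an algebraic subgroup. The group $A^n$ has finite rank, so $V\cap A^n$ is not Zariski dense in $V$, by the Mordell--Lang theorem \cite{McQ}. By Proposition \ref{dense}, there is $b\in V\cap\Gamma^n$ outside $V^*\cup A^n$. Let $X=\{\chi:b^\chi\in A\}$, so that $\rk X<n$. The locus of $b$ over $k(A)^{\alg}$ lies in a fiber of $\pi_X$. It has dimension at least $n-\rk X$, because $A$ is strong. Lemma \ref{jump} gives $X=0$, so this locus is $V$.
\end{proof}

\section{Uniqueness}

We now consider arbitrary uncountable Tate fields which satisfy the three axioms. The method is that of \cite{Z} and \cite{BK}. An \emph{isomorphism} of subspaces $A\to A'$ is a $k_0$-isomorphism $k(A)\to k(A')$ which carries $A$ onto $A'$.

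The following are standard consequences of Axiom \ref{SP} and the submodularity of $\delta$ (compare \cite[\S4]{BK}). Each subset $C\subseteq\Gamma$ lies in a least strong subspace $\hull{C}$, which is the union of the hulls of its finite subsets. If $H$ is strong and $b$ is finite, then $\hull{H,b}$ has finite dimension over $H$. The function $d(b)=\delta(\hull{b}/\Gamma_0)$ is the dimension function of a pregeometry $\cl$ on $\Gamma$. For strong $A$, the set $\cl(A)$ is the union of the tuples $b$ with $\delta(b/A)=0$. Isomorphisms between strong subspaces preserve hulls and $d$.

A closed set $H$ is strong. It contains every point of $\Gamma$ with $t$ or $P$ algebraic over $k(H)$. So $k(H)$ is algebraically closed, and $H$ projects onto $k(H)^*$ and $E(k(H))$. By Axiom \ref{CC}, finite sets have countable closure.

Call $H$ a \emph{base} if it is $\Gamma_0$ or a countable closed set. A \emph{division sequence} of $b\in G^n$ is a sequence $(b_l)$ in $G^n$ with $b_1=b$ and $r\,b_{rl}=b_l$. Call $b$ \emph{good} over $A$ if all its division sequences are conjugate over $k(A)(b)$.

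\begin{lemma}\label{kummer}
Let $A$ have finite dimension over a base $H$, and let $b\in\Gamma^n$ be independent over $A$. Then for some $N$, the $N$-th division points of $b$ are good over $A$.
\end{lemma}

\begin{proof}
Let $a$ be a basis of $A$ over $H$. Put $c=(a,b)$ if $H$ is closed, and $c=(q,a,b)$ if $H=\Gamma_0$. We regard $c$ as a point of a product of copies of $\Gm$ and $E$. The Galois action on division points of $c$ has an image in the Tate module of this product. It suffices to show that this image is open, over $k(H)(c)$ in the first case, and over $\Q(e_4,e_6,c)$ with all torsion adjoined in the second. For then the subgroup fixing $k(A)(b)$ contains $N$ times the Tate module of $G^n$, for some $N$.

If $H$ is closed, the locus of $c$ over $k(H)$ lies in no proper coset. Openness is then the main theorem of \cite{BGH}.

If $H=\Gamma_0$, then $c$ lies in no proper algebraic subgroup. Over a number field, openness for such a point is the Kummer theory of Ribet and Bertrand \cite[Appendix A]{BHP}. We reduce to this by specializing $\Q(e_4,e_6,c)$. N\'eron's theorem \cite[\S11.1]{Ser} gives a Zariski dense set of specializations of bounded degree which keep the coordinates of $c$ independent. Only finitely many singular moduli have that degree, so we can also avoid complex multiplication. The Galois image of the specialization is contained in the generic one, which is therefore open.
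\end{proof}

\begin{lemma}\label{extend}
Let $f:A\to A'$ be an isomorphism of strong subspaces, of finite dimension over bases $H$ and $H'=f(H)$ of the same kind. If $\delta(b/A)=0$, then $f$ extends to an isomorphism from $A+\langle b\rangle$ onto a strong subspace.
\end{lemma}

\begin{proof}
We may assume that $b$ is independent and good over $A$. It is enough to find a tuple $b'$ in $\Gamma'$ which is generic in the $f$-conjugate of the locus of $b$ over $k(A)$. Such a $b'$ is independent over $A'$ and has $\delta(b'/A')=0$. Goodness lets us match a division sequence of $b$ in $\Gamma$ with one of $b'$ in $\Gamma'$.

If $H=\Gamma_0$, the locus of $b$ over $k(A)^{\alg}$ satisfies the hypotheses of Axiom \ref{GS}. So do its conjugates, and the axiom provides $b'$.

Let $H$ be closed, and let $a$ be a basis of $A$ over $H$. Primes will denote images. Choose a finite $h\subseteq H$ so large that the locus of $b$ over $k(A)$ is defined over $k(\hull{h,a})$, and
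\[
d(a/h)=d(a/H),\qquad d(a'/h')=d(a'/H').
\]
By the first case, the restriction of $f$ to $\hull{h,a}$ extends to $\hull{h,a}+\langle b\rangle$. This gives a tuple $b'$ on the conjugate locus.

Suppose that $b'$ is dependent over $A'$. Then some $c'\in H'$ is a nontrivial combination of $b'$ plus an element of $\hull{h',a'}$. So $c'\in\cl(h',a')\cap H'=\cl(h')$. Its preimage lies in $\cl(h)\subseteq H$, which contradicts the independence of $b$. Hence $b'$ is independent over $A'$, and it is generic because $A'$ is strong.
\end{proof}

The last ingredient is \cite[Theorem 3.3]{K10}, whose excellence hypothesis is redundant by \cite{BHHKK}.

\begin{fact}\label{excellent}
Consider structures in a countable relational language, each with an infinite dimensional pregeometry in which finite sets have countable closure. Write $\equiv$ for equality of quantifier-free types, in the same or different structures. Let $b,b'$ range over finite tuples, and assume the following.
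\begin{enumerate}
\item[(i)] If $(b,c)\equiv(b',c')$ and $c\in\cl(b)$, then $c'\in\cl(b')$.
\item[(ii)] If $H\equiv H'$ are countable and closed, $c\notin H$ and $c'\notin H'$, then $(H,c)\equiv(H',c')$.
\item[(iii)] If $H,H'$ are countable and closed, or both empty, $(H,b)\equiv(H',b')$ and $c\in\cl(H,b)$, then $(H,b,c)\equiv(H',b',c')$ for some $c'$.
\end{enumerate}
Let $H\equiv H'$ be countable and closed, or both empty. Then the map $H\to H'$, together with any bijection between bases of the two pregeometries over $H$ and $H'$, extends to an isomorphism.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
The axioms hold by Corollaries \ref{schanuel}, \ref{ccp} and \ref{generic}. For uniqueness, give $\Gamma$ one predicate for each isomorphism type of pairs $(\hull{c},c)$ with $c$ finite. By Lemma \ref{kummer}, there are countably many such types. We check the hypotheses of Fact \ref{excellent}. Condition (i) is clear.

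For (ii), the subspace $H+\langle c\rangle$ is strong and $c$ is generic in $G$ over $k(H)$. Its division points are also generic, so $c$ is good. The same holds for $c'$. Thus $H\to H'$ extends to an isomorphism of strong subspaces which sends $c$ to $c'$.

For (iii), by Lemma \ref{extend} it suffices to extend $(H,b)\mapsto(H',b')$ to an isomorphism from $A=\hull{H,b}$ to $A'=\hull{H',b'}$. If $H$ is empty, this is the meaning of the predicates. Otherwise choose a good basis $a$ of $A$ over $H$ with $b\subseteq H+\Z a$. Choose a finite $h\subseteq H$ so large that $\hull{h,b}=\langle h,a\rangle$, that the locus of $(a,b)$ over $k(H)$ is defined over $k_0(h)$, and that $A'=H'+\hull{h',b'}$.

The predicates give an isomorphism $\hull{h,b}\to\hull{h',b'}$ which sends $(h,b)$ to $(h',b')$. Let $a'$ be the image of $a$. Then $(a',b')$ lies on the conjugate locus, and $a'$ spans $A'$ over $H'$. So the linear dimension and transcendence degree of $A'$ over $H'$ are at most those of $A$ over $H$. By symmetry they are equal. Hence $(a',b')$ is generic in the conjugate locus, and goodness gives the isomorphism $A\to A'$.

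In a model of size continuum, the pregeometry has dimension continuum. So Fact \ref{excellent} gives a bijection $\Gamma\to\Gamma'$ between any two such models which preserves all algebraic relations over $k_0$. It is induced by an isomorphism of Tate fields.
\end{proof}

\noindent We close with some consequences whose analogs for $\exp$ would follow from Zilber's conjecture, together with a Lefschetz principle.

\begin{cor}
Let $q\in\F$ be non-exceptional.
\begin{enumerate}
\item[(a)] Every subset of $\F$ definable with parameters in $(\F,+,\cdot,\wp_q)$ is countable or co-countable. In particular, $\R$ is not definable in $(\C,+,\cdot,\wp_q)$.
\item[(b)] There are $2^{2^{\aleph_0}}$ field automorphisms of $\F$ which commute with $\wp_q$.
\item[(c)] Consider a system of equations and inequations built from $q$, rational numbers, the field operations and $\wp_q$, with any amount of nesting. Whether it has a solution does not depend on $\F$ or on the non-exceptional parameter $q$.
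\end{enumerate}
\end{cor}

\begin{proof}
Identify $\F^*$ with $\Gamma$. By Fact \ref{excellent}, any two elements outside the countable closure of the parameters are conjugate over that closure. This gives (a). Every permutation of a basis of the pregeometry extends to an automorphism, which gives (b). Part (c) follows from the isomorphism in Theorem \ref{main}.
\end{proof}

\end{document}
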